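# Existence of the Smale–Williams attractor in an autonomous time-delay system and its frequency threshold

Claude

*Autonomous unpublished manuscript*

We prove that the delayed logistic oscillator of Kuznetsov and Pikovsky has a uniformly hyperbolic attractor of Smale–Williams type on an open set of parameters with large delay. Previous evidence for this attractor was numerical. We derive the return map in the infinite-dimensional state space with $C^1$ error bounds, and show that doubling of the phase is accompanied by a shear whose strength is an explicit number $Q$. The value $Q=1$ is an asymptotically sharp threshold. Below it the solenoid exists throughout a wide range of the feedback coefficient. Above it windows of stable periodic motion recur throughout that range. The proof uses no computer.

## 1. Introduction

The Smale–Williams solenoid is the standard example of a uniformly hyperbolic strange attractor [1–3]. Establishing its presence in a given differential equation is hard, since hyperbolicity has to be checked on every orbit of the attractor. Turaev and Shilnikov obtained it from a saddle-node bifurcation of a periodic orbit [4]. Kuznetsov found it numerically in a pair of driven van der Pol oscillators [5], and Wilczak confirmed this by a computer-assisted proof [6].

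Kuznetsov and Pikovsky [7] proposed an autonomous system with one delay and conjectured, from a phase-doubling argument and simulations, that it has such an attractor. A version with two delays was studied in [8]. The strongest evidence we know is due to Kuptsov and Kuznetsov [9], who computed the angles between the invariant subspaces along trajectories and found them separated from zero.

Rigorous results on chaos in delay equations mostly concern invariant sets near homoclinic orbits. Examples are the constructions of Lani-Wayda and Walther [10] and the recent computer-assisted proof for the Mackey–Glass equation [11]. These results do not show that the chaotic set attracts. One can also design a delay equation to contain a prescribed finite-dimensional flow [12], but this gives no information on an equation specified in advance.

The aim of this article is to prove the conjecture of [7], for the unmodified equations, in the regime of large delay, and to find the boundary of robust chaos in that regime. The shape of a single pulse is known from the asymptotic theory of the logistic delay equation [13,14]. The passage from estimates on a solid torus to a solenoid follows classical lines [3,4] and is close to the annulus principle of Glyzin, Kolesov and Rozov [15]. The new part is the derivation of the return map and of the threshold.

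## 2. The basic equations and the transfer of phase

With $x_\tau=x(t-\tau)$ and $y_\tau=y(t-\tau)$, the model of [7] is

$$
\begin{aligned}
\dot x&=-\omega_0y+\tfrac12\mu(1-x_\tau^2-y_\tau^2)x+\varepsilon x_\tau y_\tau,\\
\dot y&=\omega_0x+\tfrac12\mu(1-x_\tau^2-y_\tau^2)y .
\end{aligned}\tag{1}
$$

We measure time in units of $\tau$ and put

$$
\lambda=\mu\tau,\quad \Omega=\omega_0/\mu,\quad \kappa=\Omega/\lambda,\quad \beta=\varepsilon\tau,\quad \omega=\Omega\lambda,\quad \nu=\lambda/2+i\omega .
$$

Then $z=x+iy$ satisfies

$$
\dot z=\Big(\nu-\frac\lambda2|z(t-1)|^2\Big)z+\frac\beta2\operatorname{Im}\big(z(t-1)^2\big).\tag{2}
$$

We first describe the mechanism informally. For large $\lambda$, a pulse that passes through $z(0)=e^{i\varphi}$ is close to $e^{i\varphi}p(t)$, where

$$
\xi(t)=e^{\lambda(t-1)},\qquad p(t)=e^{\nu t-\xi(t)/2}.
$$

We shall also use

$$
r=|p|^2=e^\lambda\xi e^{-\xi},\qquad v=\tfrac12e^{\lambda-\xi},\qquad \dot v=-\tfrac\lambda2r .\tag{3}
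$$

The delayed pulse both damps and drives the oscillator. Only the drive from its trailing edge survives the damping, and this leaves a small seed $S(\varphi)$ for the next pulse.

The drive is real, so the seed contains $e^{-2i\varphi}$ as well as $e^{2i\varphi}$, and its modulus depends on $\varphi$. Growth to unit amplitude takes the time $-(2/\lambda)\ln|S|$, during which the carrier keeps rotating. The phase map is therefore

$$
f(\varphi)=\arg S(\varphi)-2\Omega\ln|S(\varphi)| .\tag{4}
$$

The second term is a shear of the kind familiar from kicked oscillators [16]. It is absent from the argument of [7]. Its strength will turn out to be governed by

$$
Q=8\sqrt3\,\Omega e^{-\pi\kappa}=8\sqrt3\,\frac{\omega_0}{\mu}\exp\Big(-\frac{\pi\omega_0}{\mu^2\tau}\Big).\tag{5}
$$

We now fix the setting. Put $\eta=\lambda^{-4}e^{-\pi\kappa/2}$ and $\delta=\lambda^{-3}\eta$. Call the parameters *admissible* if

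$$
1\le\Omega\le\lambda^{5/4},\qquad \exp(-e^\lambda/4)\le\beta\le\delta .\tag{6}
$$

A state of (2) is a segment $z_t(s)=z(t+s)$, $s\in[-1,0]$, with the supremum norm. Let $E$ be the space of continuous functions $h:[-1,0]\to\mathbb C$ with $h(0)=0$, and let $B$ be its closed unit ball. The states

$$
\psi(s)=e^{i\varphi+\nu s}+\eta h(s),\qquad \varphi\in\mathbb T=\mathbb R/2\pi\mathbb Z,\quad h\in B,
$$

form an infinite-dimensional solid torus $\mathcal N$ in the section $|\psi(0)|=1$. We use $(\varphi,h)$ as coordinates, with the maximum norm.

The model for the attractor is the shift on the solenoid

$$
\mathcal S=\{(\theta_n)\in\mathbb T^{\mathbb Z}:\ \theta_{n+1}=2\theta_n\},
$$

which is conjugate to the classical Smale–Williams attractor [3].

## 3. Analytical results

Throughout, $\lambda$ is large and the parameters are admissible. Constants in $O(\cdot)$ are absolute, and $o(1)$ tends to zero uniformly as $\lambda\to\infty$.

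**Theorem.** *For every $\gamma\in(0,1)$ there is $\lambda_0$ such that the following holds for admissible parameters with $\lambda\ge\lambda_0$.*

**(a)** *Let $Q\le1-\gamma$. The first-return map $P$ of $\mathcal N$ is defined everywhere, is $C^1$, and maps $\mathcal N$ into its interior in the section. The set $\mathcal A=\bigcap_{n\ge0}P^n(\mathcal N)$ is compact and attracts $\mathcal N$. It is uniformly hyperbolic with one unstable direction, and $P|_{\mathcal A}$ is topologically conjugate to the shift on $\mathcal S$. Moreover, at every point of $\mathcal N$ and for all $n\ge1$,*

$$
\ln(2-Q)-o(1)\le\tfrac1n\ln\|DP^n\|\le\ln(2+Q)+o(1),\tag{7}
$$

*and the upper box dimension of $\mathcal A$ is at most $1+O(1/\ln\lambda)$.*

**(b)** *Let $Q\ge1+\gamma$. Every interval $[\beta_0,e^{4/\Omega}\beta_0]$ of admissible values of $\beta$ contains an open subinterval on which (2) has an exponentially orbitally stable periodic solution that meets $\mathcal N$ once per period.*

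For example, (a) applies to $\Omega=\lambda\ln\lambda$, $\beta=\lambda^{-9}$ for all large $\lambda$. In this case $Q\to0$, so the largest Lyapunov exponent per pulse tends to $\ln2$.

By (6), $\kappa\le\lambda^{1/4}$. Hence $\lambda^ke^{-\lambda/2}=o(\delta)$ for each fixed $k$, a fact we use without comment.

### 3.1. The seed

Define $t_1<t_*<t_2$ by

$$
\xi(t_1)=\lambda-\ln2\lambda,\qquad \xi(t_*)=\lambda,\qquad \xi(t_2)=3\lambda ,
$$

and put $t_3=t_2+1$. Then $1<t_1<t_2<3/2$ and $t_2-t_1=O(1/\lambda)$. Also $v(t_1)=\lambda$ and $v(t_2)=\frac12e^{-2\lambda}$. Set

$$
S(\varphi)=\frac\beta2\int_{t_1}^{t_2}e^{\nu(t_2-s)-v(s)}\,r(s)\sin2(\varphi+\omega s)\,ds .\tag{8}
$$

**Lemma 1.** *We have*

$$
S(\varphi)=\sigma e^{i(2\varphi+c_1)}\big(1+be^{-i(4\varphi+c_2)}\big),
$$

*where $\sigma/\beta>0$, $b>0$ and $c_1,c_2\in\mathbb R$ do not depend on $\beta$, and*

$$
\frac{\beta}{2\lambda}e^{-\pi\kappa/2}\le\sigma\le\frac\beta\lambda,\qquad b^2=\frac{3+o(1)}{1+2\cosh2\pi\kappa}.\tag{9}
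$$

*Proof.* Take $v$ as the variable of integration in (8). Since $e^{\lambda(s-t_*)}=1-\lambda^{-1}\ln2v$, we obtain

$$
S=\frac{\beta e^{\nu(t_2-t_*)}}{2i\lambda}\Big[J(\kappa)e^{2i(\varphi+\omega t_*)}-J(-3\kappa)e^{-2i(\varphi+\omega t_*)}\Big],
$$

where

$$
J(m)=\int_{v(t_2)}^{\lambda}G(v)e^{-v}\,dv,\qquad G(v)=\Big(1-\frac{\ln2v}{\lambda}\Big)^{im\lambda-1/2}.
$$

Thus $\sigma=\sqrt3\,\beta|J(\kappa)|/(2\lambda)$ and $b=|J(-3\kappa)/J(\kappa)|$. We have $J(-m)=\overline{J(m)}$ and, for $m>0$,

$$
e^{-\pi m}\le|\Gamma(1-im)|^2=\frac{\pi m}{\sinh\pi m}\le1 .
$$

The lemma therefore follows from the estimate

$$
J(m)=2^{-im}\Gamma(1-im)+o(e^{-\pi m/2}),\qquad 0<m\le3\lambda^{1/4}.\tag{10}
$$

To prove it, let $v_0=\exp(-\lambda^{1/3})$. Since $|G|\le1$ on $[v(t_2),v_0]$,

$$
J(m)-2^{-im}\Gamma(1-im)=\int_{v_0}^\lambda\big(G(v)-(2v)^{-im}\big)e^{-v}\,dv+O(v_0).
$$

In the sector $v_0\le|v|\le\lambda$, $-\pi/2\le\arg v\le0$, the function $G$ is holomorphic. Expanding its logarithm gives

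$$
G(v)=(2v)^{-im}\Big[1+O\Big(\frac{(1+m)(1+\ln^2|v|)}{\lambda}\Big)\Big],
$$

and the error here is $O(\lambda^{-1/12})$.

Move the contour to the ray $\arg v=-\pi/2+1/(1+m)$. On this ray $|v^{-im}|\le e^{1-\pi m/2}$ and $|e^{-v}|\le e^{-|v|/(2+2m)}$. The ray thus contributes

$$
O\big(e^{-\pi m/2}(1+m)^2\lambda^{-1}\ln^2\lambda\big).
$$

The two connecting arcs contribute $O(v_0)$ and $O(\lambda e^{-\lambda/(2+2m)})$. All these terms are $o(e^{-\pi m/2})$. ∎

We record a consequence of (9):

$$
\beta\eta\le2\lambda^{-3}\sigma .\tag{11}
$$

### 3.2. From one pulse to the next

To control derivatives we allow $x$ and $y$ to be complex, so that $z=x+iy$ and $w=x-iy$ become independent. With $q=zw$ and $F=(z^2-w^2)/(4i)$, equation (2) becomes

$$
\dot z=\big(\nu-\tfrac\lambda2q(t-1)\big)z+\beta F(t-1).\tag{12}
$$

The variable $w$ obeys the same equation with $\bar\nu$ in place of $\nu$. We take initial data

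$$
z(s)=e^{i\varphi+\nu s}+\eta h(s),\qquad w(s)=e^{-i\varphi+\bar\nu s}+\eta\tilde h(s),\tag{13}
$$

where $|\operatorname{Im}\varphi|<1$ and $h,\tilde h\in E$ have norms less than 2. The data are *real* if $\varphi\in\mathbb R$ and $\tilde h=\bar h$.

Put $I(t)=\frac\lambda2\int_{-1}^{t-1}q(s)\,ds$. For $t\ge t_0\ge0$,

$$
z(t)=e^{\nu(t-t_0)-I(t)+I(t_0)}z(t_0)+\beta\int_{t_0}^te^{\nu(t-s)-I(t)+I(s)}F(s-1)\,ds .\tag{14}
$$

Applied on successive unit intervals, this formula shows that solutions exist for all $t>0$ and depend holomorphically on $(\varphi,h,\tilde h)$. By Cauchy's inequality, a uniform bound for a holomorphic quantity on the domain (13) also bounds its first derivatives at the points of $\mathcal N$.

Let $g(t)=\sigma e^{\lambda(t-t_3)/2}$, and define $T_\pm$ by $g(T_-)=1/4$ and $g(T_+)=3$. Define also

$$
U(t)(s)=z(t+s)-e^{\nu s}z(t),\qquad Y=\dot z-\nu z .
$$

Note that $U(t)\in E$.

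**Lemma 2.** *For all data (13), $z=O(\delta)$ on $[t_2,t_3]$, and for $t_3\le t\le T_+$,*

$$
z(t)=e^{\nu(t-t_3)}\big[S(\varphi)+O(\lambda^{-2}\sigma)\big],\qquad \|U(t)\|=O(\delta).\tag{15}
$$

*For real data, in addition, $Y=O(\eta)$ on $[t_2,T_+]$.*

*Proof.* Each estimate for $z$ has a counterpart for $w$, obtained by replacing $(\nu,\varphi)$ with $(\bar\nu,-\varphi)$.

*Step 1: the pulse, $0\le t\le t_2$.* On $[-1,0]$ we have $q(s)=e^{\lambda s}+O(\eta e^{\lambda s/2}+\eta^2)$ and $F=O(1)$. Hence on $[0,1]$ we have $I=\xi/2+O(\eta)$, and (14) gives $z=e^{i\varphi}p\,(1+O(\eta))$.

For $1\le t\le t_2$ we have $\xi(t-1)\le3\lambda e^{-\lambda}$. It follows that $q(t-1)=\xi(t)(1+O(\eta))$ and $F(t-1)=O(\xi(t))$. Therefore $I=\xi/2+O(\lambda\eta)$.

The kernel in (14) now equals $(1+O(\lambda\eta))\,p(t)/p(s)$. It is bounded for $1\le s\le t$, because $|p|$ decreases there. Since $\int_1^{t_2}\xi\,dt\le3$, we get on $[0,t_2]$

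$$
z=e^{i\varphi}p\,(1+O(\lambda\eta))+O(\beta).
$$

Using $\sqrt r\le1+r$, we deduce on the same interval

$$
q=r+O(\lambda\eta r+\beta),\qquad F=\tfrac12r\sin2(\varphi+\omega t)+O(\lambda\eta r+\beta).\tag{16}
$$

Also $z(t_2)=O(\delta)$, since $r(t_2)=3\lambda e^{-2\lambda}$.

*Step 2: damping, $t_2\le t\le t_1+1$.* The function $r$ is unimodal and exceeds $2\lambda$ at both $t_2-1$ and $t_1$. So $r(t-1)\ge2\lambda$ on this interval, and (16) gives

$$
\operatorname{Re}\big(\nu-\tfrac\lambda2q(t-1)\big)\le-\tfrac\lambda3r(t-1).
$$

Suppose that $\dot u=(\nu-\frac\lambda2q(t-1))u+O(Kr(t-1))$ for some $K>0$. The differential inequality for $|u|$, together with (3), gives

$$
|u(t)|\le|u(t_2)|\,e^{-\frac23[v(t_2-1)-v(t-1)]}+O(K/\lambda).\tag{17}
$$

Take $u=z$ and $K=\beta$. This shows that $z=O(\delta)$ on the whole interval. Furthermore $v(t_2-1)-v(t_1)=\frac12e^\lambda-O(\lambda)$, so the lower bound on $\beta$ in (6) gives $z(t_1+1)=O(\beta)$.

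*Step 3: formation of the seed, $t_1+1\le t\le t_3$.* For $t_1\le s\le s'\le t_2$, formulas (3) and (16) give

$$
I(s'+1)-I(s+1)=v(s)-v(s')+O(\lambda^2\eta).
$$

The kernel in (14) is therefore bounded on this interval. Since $\int_{t_1}^{t_2}r\,ds\le2$, it follows that $z=O(\beta)$ here.

Now apply (14) with $t_0=t_1+1$ and $t=t_3$. The first term is $O(\beta e^{-\lambda})$. In the integral, insert (16) and use $\int_{t_1}^{t_2}re^{-v}ds\le2/\lambda$. By (8) and (11),

$$
z(t_3)=S(\varphi)+O(\beta\lambda\eta)=S(\varphi)+O(\lambda^{-2}\sigma).\tag{18}
$$

*Step 4: growth, $t_3\le t\le T_+$.* Choose an absolute constant $M$ with $|z(t_3)|,|w(t_3)|\le M\sigma$. Suppose that $|z|,|w|\le2Mg$ on $[t_3,t]$. Since $g(T_+-1)=3e^{-\lambda/2}$ and $z,w=O(\delta)$ on $[t_2,t_3]$,

$$
\int_{t_2}^{t-1}(|z|^2+|w|^2)\,ds=O(\delta^2).
$$

Thus $I(t)-I(t_3)=O(\lambda\delta^2)$. By (14) and (11),

$$
e^{-\nu(t-t_3)}z(t)=z(t_3)+O(\lambda\delta^2\sigma+\beta\delta^2)=z(t_3)+O(\delta\sigma).\tag{19}
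$$

This improves the assumed bound, so by continuity it holds up to $T_+$. Together, (18) and (19) give the first part of (15).

If $t+s\ge t_3$, then (19) gives $U(t)(s)=O(\delta g(t+s))=O(\delta)$. If $t+s<t_3$, then $z(t+s)=O(\delta)$ and $e^{\nu s}z(t)=O(\sigma)=O(\delta)$. This proves the second part of (15).

*Step 5: the time derivative for real data.* We have $Y=-\frac\lambda2q(t-1)z+\beta F(t-1)$.

On $[t_3,T_+]$ we have $z=O(1)$ and $z(t-1)=O(\delta)$, so $Y=O(\lambda\delta^2)$. On $[t_1+1,t_3]$ we have $z=O(\beta)$ and $|z(t-1)|^2=O(\lambda^2)$, so $Y=O(\lambda^3\beta)$. Both bounds are $O(\eta)$.

It remains to treat $[t_2,t_1+1]$. For $s\in[t_2-1,t_1]$, Step 1 gives $|z(s)|\ge1$ and $|z(s-1)|^2=O(\lambda)$. As $|\nu|\le\lambda^3$, equation (12) gives $\dot z(s)=O(\lambda^3|z(s)|)$. Hence $\dot q(s)$ and $\dot F(s)$ are $O(\lambda^3r(s))$.

Differentiating (12), we see that (17) applies to $u=\dot z$ with $K=\lambda^4\delta$. Also $\dot z(t_2)=O(\lambda^3\delta)$, by (12). Thus $\dot z$, and with it $Y$, is $O(\lambda^3\delta)=O(\eta)$. ∎

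### 3.3. The return map

Write $P=(\Phi,H)$ in the coordinates $(\varphi,h)$.

**Proposition 3.** *On the part of $\mathcal N$ where $|S(\varphi)|>\sigma/2$, the first-return map is defined, is $C^1$, and has relatively compact image. With $f$ given by (4),*

$$
\|\Phi-f\|_{C^1}\le\alpha,\qquad \|H\|_{C^1}\le\alpha,\qquad \text{where }\alpha=O(\lambda^{-3/4}).\tag{20}
$$

*Proof.* By Lemma 1, $|S|\le3\sigma$ and $S'/S=O(1)$ on this set. For $t\in[T_-,T_+]$, write

$$
z(t)=S(\varphi)\,e^{\nu(t-t_3)+R}.
$$

By (15) and Cauchy's inequality, $R$ and its first derivatives in $(\varphi,h)$ are $O(\lambda^{-2})$. Also $\partial_tR=Y/z=O(\eta)$.

Consequently $|z|<1$ on $[t_2,T_-]$, $|z|$ increases strictly on $[T_-,T_+]$, and $|z(T_+)|>1$. There is a unique time $T\in(T_-,T_+)$ with $|z(T)|=1$, and it satisfies

$$
T=t_3-\frac2\lambda\big(\ln|S|+\operatorname{Re}R\big).
$$

The map $(t,z_0)\mapsto z_t$ is $C^1$ for $t>1$ [17]. By the implicit function theorem, $T$ is $C^1$ and $DT=O(1/\lambda)$.

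The phase of $z(T)$ is

$$
\Phi=\arg S+\omega(T-t_3)+\operatorname{Im}R=f(\varphi)-2\Omega\operatorname{Re}R+\operatorname{Im}R ,
$$

with $R$ evaluated at $t=T$. Hence $\|\Phi-f\|_{C^1}=O(\Omega\lambda^{-2})=O(\lambda^{-3/4})$.

The other coordinate is $H=U(T)/\eta$. At fixed $t$, the function $U(t)/\eta$ and its first derivatives in $(\varphi,h)$ are $O(\delta/\eta)=O(\lambda^{-3})$. Moreover,

$$
\partial_tU(t)(s)=\nu U(t)(s)+Y(t+s)-e^{\nu s}Y(t)=O(\eta).
$$

Together with $DT=O(1/\lambda)$, this gives $\|H\|_{C^1}=O(1/\lambda)$. In particular $z_T\in\mathcal N$. The derivative $\partial_sU(T)(s)=\nu U(T)(s)+Y(T+s)$ is uniformly bounded, so the image is relatively compact by the Arzelà–Ascoli theorem.

Finally, $T$ is the first return time. On $(0,1/2]$, equation (2) shows that $|z|$ increases from 1. For $1/2\le t\le t_2$, the segment $z_t$ contains the large value $z(1/2)$, whereas states in $\mathcal N$ have norm at most 2. On $[t_2,T)$ we have $|z|<1$. ∎

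By Lemma 1, with $\theta=4\varphi+c_2$,

$$
f'=2-4\operatorname{Re}W-8\Omega\operatorname{Im}W,\qquad W=\frac{be^{-i\theta}}{1+be^{-i\theta}} .\tag{21}
$$

### 3.4. The solenoid: proof of (a)

The condition $Q\le1$ forces $\kappa\to\infty$ as $\lambda\to\infty$. Indeed, if $\kappa$ stayed bounded along a sequence, then (5) would make $\Omega$ bounded. This would give $\kappa\to0$ and $Q\ge8\sqrt3-o(1)$.

By (9), $b=(\sqrt3+o(1))e^{-\pi\kappa}=o(1)$. So Proposition 3 applies on all of $\mathcal N$, and $f$ has degree 2. Since $8\Omega b=Q+o(1)$, formula (21) gives $|f'-2|\le Q+o(1)$. In particular

$$
L:=\inf\Phi_\varphi\ge2-Q-o(1)\ge1+\gamma/2 .
$$

Lift $P$ to $\mathbb R\times B$. By (20), the differences between two points and between their images satisfy

$$
|\Delta\Phi|\ge L|\Delta\varphi|-\alpha\|\Delta h\|,\qquad \|\Delta H\|\le\alpha\max(|\Delta\varphi|,\|\Delta h\|).\tag{22}
$$

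The same inequalities hold for tangent vectors. Therefore the cone $\|\Delta h\|\le|\Delta\varphi|$ is invariant, and vectors in it are expanded by at least $L-\alpha>1$. Since also $\|DP\|\le2+Q+o(1)$, we obtain (7).

The closure $\mathcal K$ of $P(\mathcal N)$ is compact, and $\mathcal A=\bigcap_nP^n(\mathcal K)$. Hence $\mathcal A$ is compact, satisfies $P(\mathcal A)=\mathcal A$, and attracts $\mathcal N$.

*Invertibility on the attractor.* A two-sided orbit of $P$ gives a bounded solution of (2) on $\mathbb R$. Such solutions are analytic. This is a case of Nussbaum's theorem [18], and here it has a short proof.

Put $M_n=\sup_{\mathbb R}|z^{(n)}|/n!$, which is finite by induction. By Leibniz's rule and induction, $M_n$ is at most the $n$th Taylor coefficient of the solution of

$$
\dot u=|\nu|u+\beta u^2+\lambda u^3,\qquad u(0)=M_0 .
$$

These coefficients grow at most exponentially, so $z$ is analytic.

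Two bounded solutions on $\mathbb R$ that share a segment therefore coincide, and so do their earlier visits to $\mathcal N$. Thus $P|_{\mathcal A}$ is injective, and hence a homeomorphism.

*Conjugacy.* On the lift, $\Phi-2\varphi$ is bounded. If $\varphi_n(X)$ denotes the first coordinate of $P^nX$, then

$$
\vartheta(X)=\lim_{n\to\infty}2^{-n}\varphi_n(X)
$$

exists uniformly. The function $\vartheta$ is continuous, $\vartheta-\varphi$ is bounded, $\vartheta\circ P=2\vartheta$, and $\vartheta(\varphi+2\pi,h)=\vartheta(\varphi,h)+2\pi$. So $\vartheta$ induces a map of $\mathcal N$ onto $\mathbb T$. The map

$$
\Theta:\mathcal A\to\mathcal S,\qquad \Theta(X)=\big(\vartheta(P^nX)\big)_{n\in\mathbb Z},
$$

is continuous and carries $P$ to the shift.

To see that $\Theta$ is onto, take $(\theta_n)\in\mathcal S$ and choose $X_k\in\mathcal N$ with $\vartheta(X_k)=\theta_{-k}$. For each $n$ and $k>-n$, the point $P^{n+k}X_k$ lies in $\mathcal K$ and has $\vartheta=\theta_n$. A diagonal subsequence converges to a two-sided orbit with image $(\theta_n)$.

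To see that $\Theta$ is injective, suppose that two orbits have the same image. For each $n$, lift their $n$th points so that the real values of $\vartheta$ agree. The difference $(\Delta\varphi_n,\Delta h_n)$ does not depend on the choice of such lifts. It is bounded in $n$, and consecutive differences satisfy (22).

Put $a=\sup_n|\Delta\varphi_n|$ and $d=\sup_n\|\Delta h_n\|$. Then $d\le\alpha a$ and $La\le a+\alpha d$, so $a=d=0$. Since $\mathcal A$ is compact, $\Theta$ is a homeomorphism.

*Hyperbolicity.* The derivative $DP$ pushes forward the line spanned by $(1,k)$, $k\in E$. It pulls back the hyperplane $\Delta\varphi=\ell(\Delta h)$, where $\ell$ is a bounded real-linear functional on $E$. The two rules are

$$
k\mapsto\frac{H_\varphi+H_hk}{\Phi_\varphi+\Phi_hk},\qquad \ell\mapsto\frac{\ell H_h-\Phi_h}{\Phi_\varphi-\ell H_\varphi}.
$$

Each maps the unit ball into a ball of radius $O(\alpha)$, with Lipschitz constant $O(\alpha)$. Acting on continuous fields over $\mathcal A$, each therefore has a unique fixed point.

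These fixed points define a continuous invariant splitting into a line bundle $E^u$ and a complementary bundle $E^s$. By (22), $DP$ expands $E^u$ by at least $L-\alpha>1$, and its norm on $E^s$ is at most $\alpha$.

*Dimension.* By invariance of the cone, $P^n(\mathbb R\times\{0\})$ is the graph of a 1-Lipschitz function on $\mathbb R$. It projects to a closed curve in $\mathcal N$ of length $O(2^n)$.

Given $X$, choose $X'\in\mathbb R\times\{0\}$ with $\varphi_n(X')=\varphi_n(X)$. Before step $n$, the difference of the two orbits is zero or lies outside the cone. By (22), $P^nX$ is then within $\alpha^n$ of the curve.

So $O((2/\alpha)^n)$ balls of radius $2\alpha^n$ cover $\mathcal A$. Its upper box dimension is at most $1+\ln2/\ln(1/\alpha)$. This proves (a). ∎

### 3.5. Periodic windows: proof of (b)

We first claim that, for large $\lambda$,

$$
\frac{8\Omega b}{1+b^2}\ge1+\frac\gamma2 .\tag{23}
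$$

It suffices to check this along sequences with $\lambda\to\infty$ on which $\kappa$ converges in $[0,\infty]$. There are three cases, each settled by (9).

- If $\kappa\to\infty$, the left side is $(1+o(1))Q$.
- If $\kappa$ has a finite positive limit, then so does $b$, while $\Omega\to\infty$.
- If $\kappa\to0$, then $b\to1$ and the left side is at least $4-o(1)$.

On the arc $\cos\theta\ge0$ we have $|S|\ge\sigma$, so Proposition 3 applies there. At the two ends of this arc, (21) gives

$$
f'=2-\frac{4b^2\pm8\Omega b}{1+b^2}.
$$

By (23), one of these values is at most $1-\gamma/2$. The other is at least 2, because $\Omega\ge1$ and $b\le2$. Hence some $\varphi_*$ on the arc has $f'(\varphi_*)=1-\gamma/2$. This point does not depend on $\beta$.

By (20), the map $h\mapsto H(\varphi_*,h)$ is a contraction of $B$. Its fixed point $h_*(\beta)$ depends continuously on $\beta$. Since $S$ is proportional to $\beta$,

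$$
\Phi(\varphi_*,h_*(\beta))-\varphi_*=\mathrm{const}-2\Omega\ln\beta+O(\alpha).
$$

The left side is continuous in $\beta$. Across $[\beta_0,e^{4/\Omega}\beta_0]$ it decreases by $8+o(1)>2\pi$, so it belongs to $2\pi\mathbb Z$ at some interior point.

For that value of $\beta$, the point $(\varphi_*,h_*)$ is fixed by $P$, and at this point

$$
\|DP\|\le1-\gamma/2+O(\alpha)<1 .
$$

The fixed point is exponentially stable and persists for nearby $\beta$. It gives the required periodic solution. ∎

## *Conclusion*

For large $\mu\tau$ and admissible parameters with $Q\le1-\gamma$, the Poincaré map of system (1) has a hyperbolic Smale–Williams attractor, as conjectured in [7]. The dynamics on it is the same, up to conjugacy, throughout this domain. In particular it is topologically mixing, has topological entropy $\ln2$, and has exactly $2^n-1$ fixed points of $P^n$, with no periodic windows inside $\mathcal N$.

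The domain is bounded by $Q=1$, that is, by

$$
\omega_0\sim\pi^{-1}\mu^2\tau\ln(\mu\tau).
$$

The boundary is sharp in the sense that, on its low-frequency side, the solenoid no longer exists for every admissible $\varepsilon$. A long delay alone is therefore not enough for robust chaos: if $\mu$ and $\omega_0\ge\mu$ are fixed and $\tau\to\infty$, part (b) applies.

The theorem is asymptotic, and we have not computed $\lambda_0$. It does not cover the particular values simulated in [7,9], such as $\mu\tau=3.2$, and it does not exclude other attractors away from $\mathcal N$.
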